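\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}{Question}
\numberwithin{equation}{section}

\newcommand{\Agf}{{\sf A}}
\newcommand{\Bgf}{{\sf B}}
\newcommand{\Cgf}{{\sf C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[The functional equation for walks on $M$-quadrant cones]
{A short proof of the analytic functional equation for walks on
$M$-quadrant cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elvey Price characterised the generating function of weighted small-step
walks in the three-quadrant cone, and in any $M$-quadrant cone, by an
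analytic functional equation. We give a short proof of this theorem which
treats all $M$ at once and does not split the generating function into
quadrants. The Fourier coefficients of the equation turn out to be the mean
value property of certain bounded discrete harmonic functions. Analytic
continuation, uniqueness and an explicit solution then follow from Laurent's
decomposition. As an application we recover the classification of the
three-quadrant generating function as algebraic, D-finite or D-algebraic in
$x$ and $y$. Here a long case analysis excluding rational solutions is
replaced by the law of large numbers, which also answers a question of Elvey
Price.
\end{abstract}

\maketitle

\section{Introduction}
Much is now known about walks with small steps in the quarter plane,
following the programme begun by Bousquet-M\'elou and Mishna \cite{BMM}. This
article concerns walks in the three-quadrant cone
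\[\cC=\{(a,b)\in\Z^2:a>0\text{ or }b>0\},\]
and more generally in a cone made of any number $M$ of quadrants. Let
$\Cgf(x,y;t)$ count walks from $(p,q)$ which stay in $\cC$, by endpoint and
length. Removing the last step gives
\[K(x,y;t)\Cgf(x,y;t)=-x^py^q+F+\Agf(1/y)+\Bgf(1/x),\]
where $K$ is the kernel, and $F$, $\Agf$ and $\Bgf$ count walks which have
just left the cone. In the quarter plane one would now parameterise the curve
$K=0$ by elliptic functions $(X(z),Y(z))$ and substitute. Here this is not
legitimate, because $\Cgf$ contains positive and negative powers of both
variables and need not converge on the curve. The main theorem of Elvey Price
\cite{EP} says that the resulting equation
\[X(z)^pY(z)^q=A(z)+F+B(z)\]
is nevertheless true after a suitable analytic continuation, and that with a
few side conditions it determines $A$, $B$ and $F$.

We prove this theorem without substituting into $\Cgf$ or any part of it. The
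monomial $X(z)^aY(z)^b$ is a discrete harmonic function of $(a,b)$, but in
general it is unbounded on the cone. We observe that its Fourier coefficients
in $z$, taken along a contour which moves as $(a,b)$ turns around the origin,
are both harmonic and \emph{bounded}. Their values at $(p,q)$ are therefore
given by their boundary values. This is the functional equation, one Fourier
coefficient at a time.

\subsection{Past research}
The analytic method in the quarter plane is due to Fayolle, Iasnogorodski and
Malyshev \cite{FIM}, and was adapted to enumeration by Raschel \cite{R}. In
the three-quadrant cone, particular models were solved by Bousquet-M\'elou
\cite{BM} and by Raschel and Trotignon \cite{RT}, among others, before the
general result of \cite{EP}.

The proof in \cite{EP} is the only one that we know. It writes a separate
kernel equation for each quadrant, with further unknown series for the steps
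between quadrants, and glues these equations on the curve. For $M=3$ this
takes seven auxiliary series, and for general $M$ it also takes a six-case
analysis of the steps which leave the cone. It relies on an explicit
parameterisation by Weierstrass functions and on properties of that
parameterisation from \cite{DR}. None of these ingredients is needed below. We
do keep the uniformisation of the curve and the classical idea of continuing
a function by two reflections.

Our argument draws on two earlier ideas. Integrals of plane waves along a
contour depending on the direction go back to Sommerfeld. On lattices they
were used by Kenyon \cite{Ken}, by Boutillier, de Tili\`ere and Raschel
\cite{BdTR} and, closest to our setting, by Shanin and Korolkov \cite{SK},
who treat square-lattice diffraction by a half-line and by a right angle with
the same four contours. Second, Budd \cite{Budd} counted simple walks by
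winding angle using Fourier modes in an elliptic coordinate. Our formula
\eqref{eq:explicit} is an analogue of his eigenvalue formulas for arbitrary
weights.

\subsection{Main Results}
We fix a step-set $S\subset\{-1,0,1\}^2\setminus\{(0,0)\}$ with weights
$w_s>0$, and put
\[P(x,y)=\sum_{s\in S}w_sx^{s_1}y^{s_2},\qquad K(x,y;t)=tP(x,y)-1.\]
As in \cite{EP}, we assume that $S$ is \emph{non-singular}, meaning that it
lies in no closed half-plane bounded by a line through the origin. Except in
Corollary \ref{cor:series}, we fix $t\in(0,1/P(1,1))$. Our results are as
follows:
\begin{itemize}
\item Theorem \ref{thm:main}: the characterisation by an analytic functional
equation, for every $M\geq1$. This is the main theorem of \cite{EP}
(Theorem 3.5 there) together with its extension to all $M$ (Theorem 7.11).
\item Theorem \ref{thm:nature} and Corollary \ref{cor:series}: the nature of
the series, which for $M=3$ recovers \cite[Theorems 6.1--6.3 and
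6.5--6.7]{EP}.
\item Lemma \ref{lem:notrational}: $\Agf$ and $\Bgf$ are never rational. This
answers \cite[Question 2]{EP}.
\end{itemize}
The proof of the main theorem is in Section \ref{sec:main}. Beyond textbook
complex analysis it uses only Lemma \ref{lem:param}, which is stated in
Section \ref{sec:param} and proved in Appendix \ref{ap:param}. Section
\ref{sec:nature} and Appendix \ref{ap:trans} concern only the application.

\section{Parameterisation of the kernel curve}\label{sec:param}
For $j\in\Z$ define $x_j$ by $x_0=x$, $x_1=y$ and $x_{j+2}=1/x_j$, and define
$X_j$ from $X$ and $Y$ in the same way. Given $\gamma$ and $\tau$, put
\[c_{2k}=k\pi\tau-\gamma,\qquad c_{2k+1}=k\pi\tau+\gamma.\]
Given curves $\Gamma_j$ as in the next lemma, let $\Omega(j,k)$ be the open
strip between $\Gamma_j$ and $\Gamma_k$, where $j=-\infty$ and $k=\infty$ are
allowed, and put
\[\Omega_j=\Omega(j,j+1),\qquad U_j=\Omega(j-1,j+1).\]

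\begin{Lemma}\label{lem:param}
The curve $K=0$ is parameterised by elliptic functions $X(z),Y(z)$ of order
two with periods $\pi$ and $\pi\tau$, where $\Im\tau>0$. There are a number
$\gamma$ and disjoint smooth simple curves $\Gamma_j=\Gamma_j+\pi$, numbered
from bottom to top, with $\Gamma_{j+4}=\Gamma_j+\pi\tau$, such that for all
$j\in\Z$:
\begin{enumerate}[label={\rm(\alph*)}]
\item $U_j$ is a connected component of $\{|X_j|<1\}$ and contains a zero of
$X_j$,
\item $X_j(c_j-z)=X_j(z)$ and $c_j-U_j=U_j$,
\item $\Im c_j<\Im c_{j+1}$.
\end{enumerate}
\end{Lemma}

In \cite{EP} the coordinate $z$ is further normalised so that $\gamma$ and
$\tau$ are purely imaginary. We use only the properties above, so our results
hold in that normalisation too. Our $\Omega_j$ are then the interiors of the
regions with the same names in \cite{EP}.

Let $f$ be holomorphic and $\pi$-periodic in $\Omega(j,k)$. Its \emph{Fourier
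coefficients} in this strip are
\[\hat f(n)=\frac1\pi\int f(z)e^{-2inz}\,dz\qquad(n\in\Z),\]
along any path in the strip from a point $z_0$ to $z_0+\pi$. In the variable
$e^{2iz}$ the strip becomes the ring between two Jordan curves around $0$.
Cauchy's formula for this ring gives \emph{Laurent's decomposition}
$f=f^++f^-$, where $f^+$ is holomorphic in $\Omega(j,\infty)$, $f^-$ is
holomorphic in $\Omega(-\infty,k)$, and
\begin{equation}\label{eq:laurent}
f^+(z)=\sum_{n\geq0}\hat f(n)e^{2inz}\quad(\Im z\gg0),\qquad
f^-(z)=\sum_{n<0}\hat f(n)e^{2inz}\quad(\Im z\ll0).
\end{equation}
In particular, $f$ is determined by its Fourier coefficients.

\section{The functional equation for walks in an $M$-quadrant cone}
\label{sec:main}

\subsection{The model}
To allow $M>4$ we work on the universal cover of the punctured plane, where
each point has an angle $\theta\in\R$ and steps are followed along straight
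segments. We add the origin as a single extra point. Let $e_j$ be the unit
vector at angle $j\pi/2$, and let
\[Q_j=\{ae_j+be_{j+1}:a,b\in\Z_{\geq0}\}\]
be the closed quadrant between the rays of $e_j$ and $e_{j+1}$.

Fix integers $\ell\leq0<r$ and put $M=r-\ell$. The \emph{$M$-quadrant cone}
$\cC$ consists of the non-zero lattice points with
$\ell\pi/2<\theta<r\pi/2$. Its closure is
$\overline\cC=Q_\ell\cup\dots\cup Q_{r-1}$. Walks start at a point
$v_0=(p,q)\in Q_0\cap\cC$ with $p>0$ and $q\geq0$. In the notation of
\cite{EP}, $\ell=-L$, $r=K+1$ and $c_j=\gamma_{j-1}$.

Since the steps are small, the following holds:
\begin{quote}
$(\ast)$\quad If $v\in\cC$ lies on the ray of $e_j$, then all its neighbours
lie in $Q_{j-1}\cup Q_j$. Otherwise $v$ is interior to some $Q_j$, and all
its neighbours lie in $Q_j$.
\end{quote}
So a walk can only leave $\cC$ at the origin or at a point $ke_\ell$ or
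$ke_r$ with $k\geq1$. Give each walk the weight $\prod tw_s$, the product
being over its steps. Let $\mu(v)$ be the total weight of the walks from
$v_0$ which stop on first leaving $\cC$, and do so at $v$. We define
\[\Agf(u)=\sum_{k\geq1}\mu(ke_\ell)u^k,\qquad
\Bgf(u)=\sum_{k\geq1}\mu(ke_r)u^k,\qquad F=\mu(0).\]
The walks of length $N$ have total weight at most $(tP(1,1))^N$, so these
series converge absolutely for $|u|\leq1$. They determine the generating
function $\Cgf$ of walks which stay in $\cC$, through the last-step equation
\begin{equation}\label{eq:kernel}
K(x,y;t)\Cgf(x,y;t)=-x^py^q+F+\Agf(x_\ell)+\Bgf(x_r).
\end{equation}
By Lemma \ref{lem:param}(a), we can define holomorphic functions
\[A(z)=\Agf(X_\ell(z))\quad\text{for }z\in U_\ell,\qquad
B(z)=\Bgf(X_r(z))\quad\text{for }z\in U_r.\]

\begin{Theorem}\label{thm:main}
The functions $A$ and $B$ extend meromorphically to $\C$ and satisfy
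\begin{gather}
X(z)^pY(z)^q=A(z)+F+B(z),\label{eq:main}\\
A(z)=A(z+\pi)=A(c_\ell-z),\qquad B(z)=B(z+\pi)=B(c_r-z),\label{eq:sym}
\end{gather}
as well as the conditions
\begin{enumerate}[label={\rm(\roman*)}]
\item $A$ has no poles in the closure of $\Omega(\ell-1,1)$,
\item $A$ vanishes at the zeros of $X_\ell$ in $U_\ell$,
\item $B$ has no poles in the closure of $\Omega(0,r+1)$,
\item $B$ vanishes at the zeros of $X_r$ in $U_r$.
\end{enumerate}
No other triple of two meromorphic functions and a constant has these
properties, even if {\rm(i)} and {\rm(iii)} are imposed only in the open
strips.
\end{Theorem}

The three-quadrant cone is the case $\ell=-1$, $r=2$. Then $X_\ell=1/Y$ and
$X_r=1/X$, the reflections are $z\mapsto-\pi\tau+\gamma-z$ and
$z\mapsto\pi\tau-\gamma-z$, and the regions in (i) and (iii) are the closures
of $\Omega_{-2}\cup\Omega_{-1}\cup\Omega_0$ and
$\Omega_0\cup\Omega_1\cup\Omega_2$.

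\subsection{Bounded harmonic functions}
For a point $v$ with planar coordinates $(v_1,v_2)$, put
$h_v=X^{v_1}Y^{v_2}$, and write $h=h_{v_0}$. Since $K(X,Y;t)=0$, we have
\begin{equation}\label{eq:wave}
h_v=\sum_{s\in S}tw_s\,h_{v+s}.
\end{equation}
If $v=ae_j+be_{j+1}\in Q_j$, then $h_v=X_j^aX_{j+1}^b$. As
$\Omega_j=U_j\cap U_{j+1}$, it follows that
\begin{equation}\label{eq:bound}
|h_v|\leq1\text{ on }\overline{\Omega_j}\quad\text{for all }v\in Q_j.
\end{equation}
Below, the Fourier coefficients and Laurent decompositions of $h$, $A$ and
$B$ are taken in $\Omega_0$, $U_\ell$ and $U_r$, respectively.

\begin{Proposition}\label{prop:fourier}
For every $n\in\Z$,
\begin{equation}\label{eq:fourier}
\hat h(n)=\hat A(n)+F\delta_{n,0}+\hat B(n).
\end{equation}
\end{Proposition}
\begin{proof}
For $\ell\leq j<r$ and $v\in Q_j$, define
\[\phi(v)=\frac1\pi\int_{\Gamma_j}h_v(z)e^{-2inz}\,dz
=\frac1\pi\int_{\Gamma_{j+1}}h_v(z)e^{-2inz}\,dz,\]
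integrating over one period. The two integrals are equal by \eqref{eq:bound}
and Cauchy's theorem. The definitions on $Q_{j-1}$ and $Q_j$ agree on their
common ray, since both may use $\Gamma_j$, and all definitions give
$\phi(0)=\delta_{n,0}$. So $\phi$ is well defined on $\overline\cC$. It is
bounded, by \eqref{eq:bound}, as only finitely many contours occur.

By $(\ast)$, the values of $\phi$ at a point $v\in\cC$ and at all its
neighbours can be computed on one and the same $\Gamma_j$. Integrating
\eqref{eq:wave} along it gives
\[\phi(v)=\sum_{s\in S}tw_s\,\phi(v+s)\qquad\text{for }v\in\cC.\]
Apply this identity $N$ times, starting from $v_0$ and stopping each walk
when it leaves $\cC$. The walks which are still in $\cC$ contribute at most
$(tP(1,1))^N\sup|\phi|$, which tends to $0$. Hence
\[\phi(v_0)=\sum_{k\geq1}\mu(ke_\ell)\phi(ke_\ell)+\mu(0)\phi(0)
+\sum_{k\geq1}\mu(ke_r)\phi(ke_r).\]
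The left side is $\hat h(n)$. Computing $\phi(ke_\ell)$ on $\Gamma_\ell$,
where $h_{ke_\ell}=X_\ell^k$, we see by uniform convergence that the first
sum is $\hat A(n)$. Using $\Gamma_r$, the last sum is $\hat B(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\mbox{}\par\noindent
\textbf{Continuation.} By Lemma \ref{lem:param}(b), the symmetries
\eqref{eq:sym} hold in $U_\ell$ and $U_r$. Substituting them into the Fourier
integrals gives
\begin{equation}\label{eq:fouriersym}
\hat A(-n)=e^{2inc_\ell}\hat A(n),\qquad \hat B(-n)=e^{2inc_r}\hat B(n).
\end{equation}
By \eqref{eq:laurent}, the relations \eqref{eq:fourier} and
\eqref{eq:fouriersym} say that, far enough up or down in the plane,
\begin{align}
h^+&=A^++F+B^+, & h^-&=A^-+B^-,\label{eq:pm}\\
A^+(z)&=\hat A(0)+A^-(c_\ell-z), & B^+(z)&=\hat B(0)+B^-(c_r-z).
\label{eq:pmsym}
\end{align}
The functions $h^+$ and $h^-$ extend meromorphically to $\C$, because their
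sum $h$ does and their domains cover the plane. Put $\omega=c_r-c_\ell$, so
that $\Im\omega>0$ by Lemma \ref{lem:param}(c).

Suppose that $A^+$ extends meromorphically to $\Im z>m$, as it does for large
$m$. Using \eqref{eq:pm} and \eqref{eq:pmsym} alternately, we extend $B^+$ to
the same half-plane, then $B^-$ and $A^-$ to $\Im z<\Im c_r-m$, and finally
$A^+$ to $\Im z>m-\Im\omega$. Repeating this extends all four functions to
$\C$, and with them $A$ and $B$. The identities \eqref{eq:sym} and
\eqref{eq:pm} then hold everywhere, and the sum of the two equations
\eqref{eq:pm} is \eqref{eq:main}.

\smallskip\noindent
\textbf{Poles and zeros.} By \eqref{eq:pm},
\[A=A^++h^--B^-,\qquad B=B^-+h^+-A^+-F.\]
Every term in the first formula is holomorphic in $\Omega(\ell-1,1)$, and
every term in the second is holomorphic in $\Omega(0,r+1)$. It remains to
check the boundary curves. The function $A$ has no pole on $\Gamma_{\ell-1}$
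because it is bounded in $U_\ell$, and none on $\Gamma_1$ because $h$ and $B$
have none there. The same argument applies to $B$, which proves (i) and
(iii). Conditions (ii) and (iv) hold because $\Agf(0)=\Bgf(0)=0$.

\smallskip\noindent
\textbf{Uniqueness.} Let $(A,B,F)$ be any solution. The strip in (i) contains
$U_\ell$ and $\Omega_0$, and the strip in (iii) contains $U_r$ and
$\Omega_0$. So taking Fourier coefficients of \eqref{eq:main} in $\Omega_0$
gives \eqref{eq:fourier}, while \eqref{eq:sym} gives \eqref{eq:fouriersym}.
For $n\neq0$, solving \eqref{eq:fourier} at $n$ and $-n$ yields
\begin{equation}\label{eq:explicit}
\hat B(n)=\frac{\hat h(-n)-e^{2inc_\ell}\hat h(n)}{e^{2inc_r}-e^{2inc_\ell}},
\qquad \hat A(n)=\hat h(n)-\hat B(n),
\end{equation}
where the denominator is non-zero because $\Im\omega>0$. This determines $A$
and $B$ up to additive constants. These constants are fixed by (ii) and (iv),
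and then \eqref{eq:main} determines $F$. \qed

\section{Nature of the series}\label{sec:nature}
We now apply Theorem \ref{thm:main}. The outline of this section follows
\cite[Sections 6 and 8]{EP}, which builds on the quarter-plane arguments of
\cite{FR,KR,BBR,DHRS,HS}. The main new point is Lemma \ref{lem:notrational}.

Let $\E$ be the field of elliptic functions for the lattice
$\Lambda=\pi\Z+\pi\tau\Z$. Since $X_j$ has order two, $\C(X_j)$ is the
subfield of $\E$ fixed by $z\mapsto c_j-z$, and it has index two. Moreover
$d/dz=X_j'\,d/dX_j$ with $X_j'\in\E$. So $\Bgf$ is algebraic, D-finite or
D-algebraic if and only if $B$ satisfies an equation of the same kind with
coefficients in $\E$, and likewise for $\Agf$ and $A$. By \eqref{eq:main},
$\Agf$ and $\Bgf$ therefore have the same nature. If $M$ is odd, one of
$x_\ell,x_r$ is $x^{\pm1}$ and the other is $y^{\pm1}$. Then
\eqref{eq:kernel} shows that $\Cgf$ has this nature too, both in $x$ and in
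$y$.

We say that the model \emph{decouples} if $h\in\C(X_\ell)+\C(X_r)$. The
\emph{order} of $\omega=c_r-c_\ell$ means its order in $\C/\Lambda$.

\begin{Theorem}\label{thm:nature}
For fixed $t$, the nature of $\Agf$ and $\Bgf$, and that of $\Cgf$ if $M$ is
odd, is given by the following table.
\begin{center}
\normalfont
\begin{tabular}{|c|c|c|}
\hline
&$\omega$ of finite order&$\omega$ of infinite order\\\hline
Decoupling&algebraic&D-algebraic, not D-finite\\\hline
Non-decoupling&D-finite, not algebraic&not D-algebraic\\\hline
\end{tabular}
\end{center}
\end{Theorem}

For odd $M$ we have $\omega\equiv\pm2\gamma$ modulo $\Lambda$, and decoupling
means that $X^pY^q\in\C(X)+\C(Y)$. Neither condition depends on $M$, so the
nature is the same as in the quarter plane.

For even $M$ we have $\omega\in\Lambda$ and $\C(X_\ell)=\C(X_r)$. Write
$h=X_\ell^aX_{\ell+1}^b$ with $a,b\in\Z$. The reflection $z\mapsto c_\ell-z$
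exchanges $\Gamma_{\ell+1}$, where $|X_{\ell+1}|<1$, with $\Gamma_{\ell-1}$,
where $|X_{\ell+1}|>1$. So the model decouples exactly when $b=0$, that is,
when $(p,q)$ is on the axis containing the boundary of the cone.

The proof of Theorem \ref{thm:nature} occupies the next two subsections. It
starts from two consequences of \eqref{eq:main} and \eqref{eq:sym}. First,
\begin{equation}\label{eq:diff}
B(z+\omega)-B(z)=J(z),\qquad\text{where }J(z)=h(c_\ell-z)-h(z)\in\E.
\end{equation}
Second, suppose that $h=f+g$ with $f\in\C(X_\ell)$ and $g\in\C(X_r)$. Then
$B-g=f-A-F$ is invariant under both reflections, so
\begin{equation}\label{eq:dec}
B-g\text{ is elliptic with periods }\pi\text{ and }\omega.
\end{equation}

\subsection{Finite group cases}
Suppose that $N\omega\in\Lambda$ with $N\geq1$. The lattice
$\Lambda'=\pi\Z+N\omega\Z$ has finite index in $\Lambda$, so its elliptic
functions form a finite extension of $\E$. By \eqref{eq:diff},
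\[B(z+N\omega)-B(z)=\mathcal O(z),\qquad\text{where }
\mathcal O(z)=\sum_{k=0}^{N-1}J(z+k\omega)\in\E\]
is the \emph{orbit sum}. If the model decouples, then $\mathcal O=0$ by
\eqref{eq:dec}.

Suppose that $\mathcal O=0$. Then $A$ and $B$ are $\Lambda'$-elliptic, and
hence algebraic over $\E$. Their averages over translations by
$\Lambda/\Lambda'$ lie in $\E$ and still satisfy \eqref{eq:main} and
\eqref{eq:sym}, so the model decouples.

Suppose that $\mathcal O\neq0$. Then $(B/\mathcal O)'$ is
$\Lambda'$-elliptic, so $B$ is D-finite over $\E$. It is not algebraic, since
a polynomial over $\E$ vanishing at $B$ would vanish at all the translates
$B(z+kN\omega)=B+k\mathcal O$. This proves the first column of the table.

\subsection{Infinite group cases}
The following lemma replaces Lemmas 6.14, 8.15 and 8.16 of \cite{EP}. The
last of these is a long case analysis for the quarter plane, valid only for
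small $t$. The inequality \eqref{eq:strict} below is well known in the theory
of positive harmonic functions \cite{IL}. See \cite{GR} for related results
on non-rationality in the length variable.

\begin{Lemma}\label{lem:notrational}
For every $M$ and every $t\in(0,1/P(1,1))$, we have $B\notin\E$.
Equivalently, neither $\Agf$ nor $\Bgf$ is rational.
\end{Lemma}
\begin{proof}
By \eqref{eq:main} and \eqref{eq:sym}, if one of $A,B$ lies in $\E$, then
both do, and this happens exactly when $\Agf$ and $\Bgf$ are rational.

Since $S$ is non-singular, the set $\{x,y>0:tP(x,y)\leq1\}$ is compact. Let
$(x,y)$ maximise $xy$ on this set. Then $tP(x,y)=1$, so the numbers
$tw_sx^{s_1}y^{s_2}$ are the step probabilities of a random walk. Its drift
is the gradient of $tP$ with respect to $(\log x,\log y)$. In these variables
$tP$ is convex and takes values less than $1$, so the gradient is non-zero.
By maximality it is a positive multiple of $(1,1)$.

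The set $S$ contains $(1,1)$, $(1,0)$ or $(0,1)$. By repeating this step, and
then if necessary a step which increases the other coordinate, the walk can
reach points of $Q_0$ with both coordinates arbitrarily large without leaving
$\cC$. By the strong law of large numbers, from a sufficiently distant such
point it has positive probability of staying in the interior of $Q_0$ for
ever. So the probability of leaving $\cC$ is less than $1$, which says that
\begin{equation}\label{eq:strict}
F+\Agf(x_\ell)+\Bgf(x_r)<x^py^q.
\end{equation}
In particular both series converge at these points. If they were rational,
then by Abel's theorem their sums would be the values of the rational
functions. Evaluating \eqref{eq:main} at a point with $(X(z),Y(z))=(x,y)$
would then contradict \eqref{eq:strict}.
\end{proof}

Now let $\omega$ have infinite order, and suppose that $B$ is D-finite over
$\E$. Its poles are then singularities of a linear differential equation over
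$\E$, so they lie in finitely many classes modulo $\Lambda$. By
\eqref{eq:diff}, the function $\Delta(z)=B(z+\pi\tau)-B(z)$ has periods $\pi$
and $\omega$. A pole of $\Delta$ would give poles in infinitely many classes,
so $\Delta$ is constant. As $\Delta(c_r-\pi\tau-z)=-\Delta(z)$, this constant
is $0$, contradicting Lemma \ref{lem:notrational}. So $B$ is not D-finite.

If the model decouples, then by \eqref{eq:dec} $B$ is a sum of two elliptic
functions, so it is D-algebraic. Conversely, suppose that $B$ is D-algebraic.
Proposition \ref{prop:trans} gives a meromorphic function $G$ with $G'\in\E$
and $J(z)=G(z+\omega)-G(z)$. Put
\[g(z)=\tfrac12\big(G(z)+G(c_r-z)\big).\]
Translation by an element of $\Lambda$ changes the two terms by opposite
constants, so $g\in\E$, and hence $g\in\C(X_r)$. Moreover
\[g(c_\ell-z)-g(z)=\tfrac12\big(J(z)-J(c_\ell-z)\big)=h(c_\ell-z)-h(z).\]
Thus $h-g\in\C(X_\ell)$ and the model decouples. This completes the proof of
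Theorem \ref{thm:nature}. \qed

\subsection{Formal series in $t$}
The \emph{group of the walk} is generated by the two birational involutions
of the plane which preserve $P$ and fix $x$ and $y$, respectively. As in
\cite{EP}, the coefficients of an equation in $x$ may be series in the other
variables.

\begin{Corollary}\label{cor:series}
Let $M$ be odd. In either of the variables $x$ and $y$, the formal series
$\Cgf(x,y;t)$ is
\begin{itemize}
\item D-finite if and only if the group is finite,
\item algebraic if and only if the group is finite and the model decouples
(equivalently, the orbit sum vanishes) for all $t$,
\item D-algebraic if and only if the model decouples for all $t$ at which
$2\gamma$ has infinite order.
\end{itemize}
\end{Corollary}
\begin{proof}
By \eqref{eq:kernel} it suffices to consider $\Agf$ and $\Bgf$, say $\Bgf$.
Each of the three properties says that some finite subset of a fixed
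countable family of monomials in $u,\Bgf,\partial_u\Bgf,\dots$ is linearly
dependent over the constants. Equivalently, one of countably many Wronskians
vanishes. These Wronskians are series which converge for $|u|<1$ and
$|t|<1/P(1,1)$. So the property holds for the formal series if and only if it
holds for every $t$, and if and only if it holds for uncountably many $t$.

The product of the two involutions acts on the kernel curve as translation by
$\pm2\gamma$. If the group is finite, then $2\gamma$ has finite order for
every $t$. Conversely, if it has finite order for every $t$, then one power
of this product fixes infinitely many distinct curves pointwise, so it is the
identity. Now apply Theorem \ref{thm:nature}.
\end{proof}

\section{Conclusion and further questions}
Our derivation of the functional equation uses the walk only through the
local property $(\ast)$ and the bound on the total weight of long walks. We
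have not revisited the series ${\sf Q}_j$ of the individual quadrants, whose
relation to $A$ and $B$ is given in \cite[Sections 7.2 and 8]{EP}. Nor have
we considered the nature of the series in $t$, for which see \cite{DEPR,H} in
the quarter-plane case.

\begin{Question}
Can the explicit formula \eqref{eq:explicit} be used to determine the nature
of $\Cgf(x,y;t)$ in the variable $t$?
\end{Question}

\appendix

\section{Geometry of the kernel curve}\label{ap:param}
Here we prove Lemma \ref{lem:param}. The facts are classical \cite{FIM,DR},
and we give a direct proof which needs no explicit formulas for $X$ and $Y$.

\smallskip\noindent
\textbf{Branch points.} Write $tP=a_{-1}(x)y^{-1}+a_0(x)+a_1(x)y$, and
consider the discriminant
\[D(x)=x^2\big((1-a_0)^2-4a_{-1}a_1\big).\]
It has degree at most $4$, and we count any missing zeros at $\infty$. For
$|x|=1$ we have $|a_{-1}|+|a_0|+|a_1|<1$, so
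\begin{equation}\label{eq:rouche}
|1-a_0|>|a_{-1}|+|a_1|\geq2\sqrt{|a_{-1}a_1|}.
\end{equation}
Thus $D$ has no zero on the unit circle. This remains true as $t$ decreases
to $0$, where $D=x^2$. So $D$ has two zeros inside the circle and two
outside.

For $x>0$, non-singularity implies that $a_{\pm1}(x)>0$ and that
$\min_{y>0}tP=a_0+2\sqrt{a_{-1}a_1}$ tends to infinity as $x\to0$ or
$x\to\infty$. So the ratio $(1-a_0)/(2\sqrt{a_{-1}a_1})$ exceeds $1$ at $x=1$
and is less than $1$ near $0$ and $\infty$. It therefore takes values in
$(-1,1)$ on both sides of $x=1$, and there $D<0$. As $D(1)>0$, there is a
zero of odd order in each of $(0,1)$ and $(1,\infty)$. Hence all four zeros
are simple.

The Riemann surface $\mathcal E$ of the kernel curve is thus a torus, on
which $x$ has degree two, with two branch values on each side of the unit
circle. By symmetry the same is true of $y$.

\smallskip\noindent
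\textbf{Four annuli.} By \eqref{eq:rouche} and Rouch\'e's theorem, above each
$x$ with $|x|=1$ there is one point with $|y|<1$ and one with $|y|>1$. The
same holds with $x$ and $y$ exchanged. So the sets
\[C_j=\{|x_j|<1=|x_{j+1}|\},\qquad j\in\Z/4\Z,\]
are four disjoint smooth circles on $\mathcal E$.

The set $\{|x_j|<1\}$ is a double cover of a disc with two branch points, so
it is an annulus. Its boundary circles are $C_{j+1}$, where $|x_{j+1}|<1$,
and $C_{j-1}$, where $|x_{j+1}|>1$. Inside it, $|x_{j+1}|=1$ only on $C_j$.
So $C_j$ separates the two boundary circles. Hence $\mathcal E$ consists of
four annuli, glued cyclically along $C_0,C_1,C_2,C_3$.

Write $\mathcal E=\C/\Lambda$, scaled so that $\pi$ is the period around
these annuli. The circles lift to $\pi$-periodic curves. Replacing $z$ by
$-z$ if necessary, we can number them from bottom to top so that $\Gamma_j$
lies over $C_j$. Then $\Gamma_{j+4}=\Gamma_j+\pi\tau$, where $\Im\tau>0$ and
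$\Lambda=\pi\Z+\pi\tau\Z$. The strip $U_j$ covers the annulus $\{|x_j|<1\}$,
which proves (a).

\smallskip\noindent
\textbf{Reflections.} For $j=0,1$, let $c_j/2$ be a critical point of $X_j$
in $U_j$. An elliptic function of order two is even about each of its
critical points, so $X_j(c_j-z)=X_j(z)$. This reflection fixes a point of the
component $U_j$, so it preserves $U_j$ and exchanges $\Gamma_{j-1}$ with
$\Gamma_{j+1}$. Translate $z$ so that $c_0=-c_1$, and put $\gamma=c_1$.

If (b) holds for $j$, then $z\mapsto c_j\pm\pi\tau-z$ preserves $X_{j\pm2}$
and exchanges $\Gamma_{j\pm1}$ with $\Gamma_{j\pm3}$. So (b) holds for all
$j$. Finally, $c_j-\Gamma_{j-1}=\Gamma_{j+1}$ gives
\[\Im c_j=\min_{\Gamma_{j-1}}\Im z+\max_{\Gamma_{j+1}}\Im z.\]
Both terms increase strictly with $j$, which proves (c). \qed

\section{A differential transcendence criterion}\label{ap:trans}
The following criterion is essentially that of \cite{DHRS}, where it is
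obtained from difference Galois theory. We include a direct proof in the
style of Ostrowski's classical elimination argument.

\begin{Proposition}\label{prop:trans}
Let $\omega$ have infinite order modulo $\Lambda$. Let $B$ be meromorphic on
$\C$ and D-algebraic over $\E$, and suppose that
$J(z)=B(z+\omega)-B(z)$ lies in $\E$. Then $J(z)=G(z+\omega)-G(z)$ for some
meromorphic $G$ with $G'\in\E$.
\end{Proposition}
\begin{proof}
Choose $d$ such that the ideal $I\subset\E[T_0,\dots,T_d]$ of relations
between $B,B',\dots,B^{(d)}$ is non-zero. It is preserved by the automorphism
$\sigma$ which shifts the coefficients by $\omega$ and sends $T_k$ to
$T_k+J^{(k)}$. Fix a monomial order refining the total degree, and take a
monic $R\in I$ with the least leading monomial. Then $\sigma R-R\in I$ has no
term as large as this monomial, so $\sigma R=R$.

The map $\sigma$ commutes with each $\partial/\partial T_k$. Differentiating
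$R$ suitably, we obtain a $\sigma$-invariant polynomial $\sum b_kT_k-g$ of
degree exactly one. Its coefficients $b_k\in\E$ have period $\omega$, so they
are constants, and
\begin{equation}\label{eq:telescoper}
\sum_k b_kJ^{(k)}(z)=g(z+\omega)-g(z).
\end{equation}

For $f\in\E$ and $a\in\C$, let $\Pi_af$ be the sum over $m\in\Z$ of the
principal parts of $f(a+m\omega+\varepsilon)$ at $\varepsilon=0$. Only
finitely many terms are non-zero. The map $\Pi_a$ commutes with
differentiation and annihilates the right side of \eqref{eq:telescoper}. A
non-zero differential operator with constant coefficients cannot annihilate a
non-zero principal part, so $\Pi_aJ=0$ for all $a$.

Now write $J$ as a constant $c$ plus a linear combination of functions
$\zeta^{(k)}(z-a)$, where $\zeta$ is the Weierstrass zeta function of
$\Lambda$. Choose the poles $a$ so that those in the same class modulo
$\Lambda+\omega\Z$ differ by multiples of $\omega$. Since $\Pi_aJ=0$, the
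coefficients sum to zero for each $k$ and each class. So $J-c$ is a linear
combination of differences $\zeta^{(k)}(z-a'+\omega)-\zeta^{(k)}(z-a')$. We
take $G$ to be the same combination of the functions $\zeta^{(k)}(z-a')$,
plus $cz/\omega$.
\end{proof}

\end{document}
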